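\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def \Z{\mathbb{Z}}
\def \Q{\mathbb{Q}}
\def \F{\mathbb{F}}
\def \C{\mathcal{C}}
\def \I{\mathcal{I}}
\def \e{\varepsilon}

\begin{document}

\title[]{Surgery cubes and the Goussarov--Habiro\\ conjecture over a field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G. Massuyeau has determined which homology cylinders are distinguished by finite-type invariants of a given degree with values in a given field. His proof combines calculus of claspers with the theory of dimension subgroups. We give a short, self-contained proof that requires neither. Disjoint Torelli surgeries are shown to span a polynomial cube in a nilpotent group, and such cubes are then retracted down a central series.
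\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theory of Goussarov and Habiro \cite{Goussarov,Habiro} compares two ways of approximating a $3$-manifold: by surgery equivalence relations, and by finite-type invariants. Both can be defined from one operation. A \emph{Torelli surgery} removes a handlebody $H$ from the interior of a compact oriented $3$-manifold $M$ and glues it back by an element $h$ of the Torelli group $\I(\partial H)$. If $h$ lies in the $k$-th term $\gamma_k\I(\partial H)$ of the lower central series, the resulting manifold $M'$ is \emph{$Y_k$-equivalent} to $M$, and we write $M\sim_k M'$. Homeomorphisms between manifolds always respect orientations and boundary parametrizations.

Fix an integer $d\geq 0$ and a compact connected oriented surface $\Sigma$, with or without boundary. The manifolds that are $Y_1$-equivalent to $\Sigma\times[-1,1]$ are the \emph{homology cylinders} over $\Sigma$. They form a monoid $\C$ under stacking, with unit $1=\Sigma\times[-1,1]$, and we set $\C_k:=\{M\in\C: M\sim_k 1\}$. A map $f$ from $\C$ to an Abelian group is an \emph{invariant of degree at most $d$} if
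$$
\sum_{U\subset S}(-1)^{|U|}f(M_U)=0
$$
for every $M\in\C$ and every set $S$ of $d+1$ Torelli surgeries on disjoint handlebodies of $M$. Here $M_U$ is the result of the surgeries in $U$.

The Goussarov--Habiro conjecture asserts that these invariants classify $\C$ up to $Y_{d+1}$-equivalence. Massuyeau settled its analogue for values in a field \cite[Theorems 1.1 and 1.2]{Massuyeau}, and our purpose is to reprove his result.

\begin{theorem}[Massuyeau]
\label{th:0}
Let $\F$ be a field of characteristic $0$. All $\F$-valued invariants of degree at most $d$ agree on $M,M'\in\C$ if, and only if, $M^n\sim_{d+1}{M'}^n$ for some $n\geq 1$.
\end{theorem}

\begin{theorem}[Massuyeau]
\label{th:p}
Let $\F$ be a field of characteristic $p>0$. All $\F$-valued invariants of degree at most $d$ agree on $M,M'\in\C$ if, and only if,\footnote{In the arXiv version of \cite{Massuyeau} the relation is printed as an equality, but it is proved there in the quotient $\C/Y_{d+1}$. It cannot hold in $\C$ itself. Indeed, let $\Sigma$ be a disk, let $M'=1$, and let $M$ be the product of a non-simply-connected cylinder with an inverse of it modulo $Y_{d+1}$. Then $M\sim_{d+1}M'$, but no product $MC$ is simply connected.}
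$$
M'\sim_{d+1} M\cdot C_1^{p^{e_1}}\cdots C_r^{p^{e_r}}
$$
for some cylinders $C_i\in\C_{k_i}$ and integers $k_i\geq1$, $e_i\geq 0$ with $k_ip^{e_i}\geq d+1$.
\end{theorem}

The proof in \cite{Massuyeau} is a reduction to substantial earlier work. On the topological side, it translates the above definitions into the language of claspers. It then takes from calculus of claspers the group structure of $\C/Y_{d+1}$ and Habiro's description of the finite-type filtration, both by analogy with string links. On the algebraic side, it invokes the Mal'cev--Jennings--Hall--Lazard theorem on dimension subgroups and the analysis of Lazard's series in Passi's book \cite{Passi}. The treatment of string links over $\Q$ in \cite[Chapter 12]{CDM} also goes through dimension subgroups.

We assume none of this. Our only inputs are elementary surface topology, general position, and two textbook facts on nilpotent groups. The idea is to keep the whole map $U\mapsto M_U$, and not only its alternating sum. There are then two steps, each a single induction.
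\begin{itemize}
\item The map $U\mapsto M_U$ is a \emph{polynomial cube} in $\C/Y_{d+1}$ (Proposition \ref{prop:layers}). To see this, we sort the surgeries into horizontal layers. Each crossing change costs one commutator.
\item A linear relation between polynomial cubes can be pushed from one term of a central series into the next by an explicit retraction (Proposition \ref{prop:retract}). This works in all characteristics at once.
\end{itemize}
Section \ref{sec:cubes} contains the algebra and Section \ref{sec:cyl} the topology. The theorems are deduced in Section \ref{sec:proofs}.

Several ingredients are borrowed. Polynomial cubes are those of Host and Kra \cite{HK}, and Lemma \ref{lem:coeff} is a weighted form of \cite[Lemma 6.4]{GT}. Formula (\ref{eq:Dark}) is due to Dark \cite{Dark}; we derive it as one classically derives the Hall--Petresco formula, and use it as in \cite[Chapter IV]{Passi}. Proposition \ref{prop:retract} is a version of the hard inclusion in the dimension subgroup theorem. Its proof is inspired by Hall's polynomial coordinates \cite{Hall} and by Teichm\"uller representatives. Surgeries are described by surfaces as in \cite[\S 2.1]{MM}. Exchanging two modifications at the cost of a commutator is the method of Stanford for braids \cite{Stanford} and of Habiro for claspers \cite{Habiro}, and Proposition \ref{prop:layers} is a multiplicative counterpart of \cite[Proposition 6.10]{Habiro}. What we believe to be new is the use of cubes to join the two halves of the problem, and the resulting proofs of the two propositions.

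\section{Polynomial cubes in a group}
\label{sec:cubes}

Let $G$ be a group with an \emph{N-series}, that is, a chain of subgroups $G=N_1\supset N_2\supset\cdots$ such that $[N_k,N_l]\subset N_{k+l}$. We set $N_0:=G$ and $[x,y]:=x^{-1}y^{-1}xy$. The two facts on nilpotent groups that we need are the following \cite[\S\S 16--17]{KM}.
\begin{itemize}
\item[(N1)] The elements of finite order of a nilpotent group form a normal subgroup, which is finite if the group is finitely generated.
\item[(N2)] In a torsion-free nilpotent group, $x^n=y^n$ with $n\geq1$ implies $x=y$.
\end{itemize}

\subsection{Coefficients of a cube}

Let $S$ be a finite set, and $2^S$ the set of its subsets. A \emph{cube} is a map $\varphi:2^S\to G$, and cubes are multiplied pointwise. For $g\in G$ and $A:2^S\to\Z$, the cube $U\mapsto g^{A(U)}$ is denoted by $g^A$. For $T\subset S$, let $\e_T(U)$ be $1$ if $T\subset U$ and $0$ otherwise. Note that $\e_T\e_{T'}=\e_{T\cup T'}$.

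Choose a total order on $2^S$ that refines inclusion. Every cube is uniquely an ordered product $\varphi=\prod_T c_T^{\e_T}$, since the equations
\begin{equation}
\label{eq:rec}
\varphi(U)=\Big(\prod_{T\subsetneq U}c_T\Big)\,c_U
\end{equation}
determine the \emph{coefficients} $c_U$ recursively. They lie in any subgroup that contains the values of $\varphi$.

Give each element of $S$ a positive integer weight, and let $\|T\|$ be the total weight of $T$. (The weights are all $1$, except in the proof of Lemma \ref{lem:L}.) A cube is \emph{$N$-polynomial} if it belongs to the group generated by the cubes $g^{\e_T}$ with $T\subset S$ and $g\in N_{\|T\|}$. In particular, constant cubes are $N$-polynomial.

\begin{lemma}
\label{lem:coeff}
The coefficients of an $N$-polynomial cube satisfy $c_T\in N_{\|T\|}$.
\end{lemma}

\begin{proof}
Let $P_T$ be the group generated by the $g^{\e_U}$ with $U\geq T$ and $g\in N_{\|U\|}$. It is normal in the group $P_\varnothing$ of all $N$-polynomial cubes, because
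$$
[g^{\e_U},h^{\e_V}]=[g,h]^{\e_{U\cup V}},\qquad U\cup V\geq U,\qquad [N_{\|U\|},N_{\|V\|}]\subset N_{\|U\cup V\|}.
$$
So every element of $P_T$ is of the form $g^{\e_T}\psi$ with $g\in N_{\|T\|}$ and $\psi\in P_{T'}$, where $T'$ is the successor of $T$ (and $\psi=1$ if $T=S$). Apply this repeatedly, starting from $T=\varnothing$.
\end{proof}

\subsection{The series attached to a characteristic}

Let $p$ be zero or a prime number. For $w\geq1$, we define
$$
L_w:=\begin{cases}
\{g\in G: g^n\in N_w \text{ for some } n\geq1\} & \text{if } p=0,\\[2pt]
\big\langle\, x^{p^e} : x\in N_k,\ e\geq 0,\ kp^e\geq w\,\big\rangle & \text{if } p>0.
\end{cases}
$$
Clearly $L_w\supset N_w$ and $L_w\supset L_{w+1}$. For $p>0$ this is Lazard's series \cite{Lazard}.

\begin{lemma}
\label{lem:L}
The sequence $L=(L_w)_{w\geq1}$ is an N-series of $G$.
\end{lemma}

\begin{proof}
Suppose $p=0$. As $G/N_w$ is nilpotent, (N1) shows that $L_w$ is a normal subgroup and that $G/L_w$ is torsion-free. If $x^m\in N_k$ and $y^n\in N_l$, then $x^m$ and $y^n$ commute in $G/L_{k+l}$. In that group, (N2) applied to $(y^{-n}xy^n)^m=x^m$ shows that $x$ commutes with $y^n$. A second application shows that $x$ commutes with $y$.

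Suppose $p>0$. Each $L_w$ is normal, so it is enough to show that $[x^q,y^r]\in L_{kq+lr}$ when $x\in N_k$, $y\in N_l$ and $q,r$ are powers of $p$. Let $S=X\sqcup Y$, where $X$ has $q$ elements of weight $k$ and $Y$ has $r$ elements of weight $l$. Call $(|T\cap X|,|T\cap Y|)$ the \emph{type} of $T$, and order $2^S$ so that types are lexicographically non-decreasing. The $N$-polynomial cube
$$
\Big[\prod_{s\in X}x^{\e_{\{s\}}},\ \prod_{s\in Y}y^{\e_{\{s\}}}\Big]
$$
takes the value $[x^a,y^b]$ on each set of type $(a,b)$. By (\ref{eq:rec}) and induction, $c_T$ depends only on the type $(a,b)$ of $T$, and is trivial if $ab=0$. Denote it by $c_{ab}$. Evaluating at $S$ and using Lemma \ref{lem:coeff}, we get
\begin{equation}
\label{eq:Dark}
[x^q,y^r]=\prod_{a=1}^q\prod_{b=1}^r c_{ab}^{\binom qa\binom rb},\qquad c_{ab}\in N_{ak+bl}.
\end{equation}
Let $p^e$ be the largest power of $p$ dividing $\binom qa\binom rb$. Since $q$ divides $a\binom qa=q\binom{q-1}{a-1}$, we have $ap^e\geq q$, and likewise $bp^e\geq r$. Thus $(ak+bl)p^e\geq kq+lr$, and every factor of (\ref{eq:Dark}) lies in $L_{kq+lr}$.
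\end{proof}

\subsection{Retracting a linear relation}

Now let $S$ have $d+1$ elements, all of weight $1$. A function $A:2^S\to\Z$ is uniquely a sum $\sum_T a_T\e_T$ with $a_T\in\Z$. Its \emph{degree} is the largest $|T|$ with $a_T\neq0$, and the degree of a product is at most the sum of the degrees. Since $t^A=\prod_T(t^{a_T})^{\e_T}$,
\begin{equation}
\label{eq:power}
\text{$t^A$ is $L$-polynomial whenever $t\in L_n$ and $\deg A\leq n$.}
\end{equation}
Let $\F$ be a field of characteristic $p$. In the vector space $\F[G]$ with basis $G$, set
$$
\langle\varphi\rangle:=\sum_{U\subset S}(-1)^{|U|}\varphi(U),
$$
and let $W$ be the span of the $\langle\varphi\rangle$ for all $N$-polynomial cubes $\varphi$.

\begin{proposition}
\label{prop:retract}
If $g\in G$ and $g-1\in W$, then $g\in L_{d+1}$.
\end{proposition}

\begin{proof}
We show, for $w=1,\dots,d+1$, that there is a finite relation
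\begin{equation}
\label{eq:rel}
g-1=\sum_\varphi\lambda_\varphi\langle\varphi\rangle\qquad(\lambda_\varphi\in\F)
\end{equation}
in which every $\varphi$ is $L$-polynomial and takes its values in $L_w$. This suffices, since $g$ is either $1$ or one of those values. The case $w=1$ is the hypothesis. Assume that (\ref{eq:rel}) is given for some $w\leq d$.

\emph{Coordinates.} The group $L_w/L_{w+1}$ is Abelian. If $p=0$, it is torsion-free. If $p>0$, it is a $\Z/p\Z$-vector space, spanned by the classes of the generators $t=x^{p^e}$ of $L_w$, and these generators satisfy
\begin{equation}
\label{eq:t}
t^{p^j}\in L_{p^jw}\qquad\text{for all } j\geq0.
\end{equation}
In both cases, the finitely many values of our cubes lie in a subgroup $K$, with $L_{w+1}\subset K\subset L_w$, such that $K/L_{w+1}$ is free of finite rank over $\Z/p\Z$ (which means $\Z$ if $p=0$). Let $t_1,\dots,t_m\in K$ represent a basis, chosen to satisfy (\ref{eq:t}) if $p>0$. Let $\chi_1,\dots,\chi_m:K\to\Z/p\Z\subset\F$ be the coordinate homomorphisms.

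For a cube $\varphi$ occurring in (\ref{eq:rel}), we have $\chi_i\varphi=\sum_T\chi_i(c_T)\e_T$, and $\chi_i(c_T)=0$ for $|T|>w$ by Lemma \ref{lem:coeff}. Hence
\begin{equation}
\label{eq:A}
\text{$\chi_i\varphi$ is the reduction modulo $p$ of some $A:2^S\to\Z$ with $\deg A\leq w$.}
\end{equation}
Now $\sum_U(-1)^{|U|}\e_T(U)=0$ for $T\neq S$, and $w<|S|$. So the linear extension of $\chi_i$ kills the right-hand side of (\ref{eq:rel}), and $\chi_i(g)=0$ for all $i$.

\emph{Retraction.} Define a section $\tau:\Z/p\Z\to\Z$ as the identity if $p=0$, and by $\tau(a\bmod p):=a^{p^d}$ for $0\leq a<p$ if $p>0$. The map
$$
\rho:K\longrightarrow L_{w+1},\qquad \rho(x):=\big(t_1^{\tau\chi_1(x)}\cdots t_m^{\tau\chi_m(x)}\big)^{-1}x
$$
fixes $g$ and $1$. Applying its linear extension to (\ref{eq:rel}) gives
$$
g-1=\sum_\varphi\lambda_\varphi\langle\rho\varphi\rangle.
$$
This is the required relation for $w+1$, provided that each cube $t_i^{\tau\chi_i\varphi}$ is $L$-polynomial.

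For $p=0$, this follows from (\ref{eq:power}) and (\ref{eq:A}). For $p>0$, take $A$ as in (\ref{eq:A}). Recall that $a\equiv b\pmod p$ implies $a^{p^j}\equiv b^{p^j}\pmod{p^{j+1}}$. Therefore
$$
\tau\chi_i\varphi=A+\sum_{j=1}^d\big(A^{p^j}-A^{p^{j-1}}\big)+\big(\tau\chi_i\varphi-A^{p^d}\big)=\sum_{j=0}^{d+1}p^jB_j,
$$
term by term, with integer-valued functions $B_j$. We have $\deg B_j\leq p^jw$: this is clear for $j\leq d$, and $\deg B_{d+1}\leq|S|\leq p^{d+1}$. So $t_i^{\tau\chi_i\varphi}=\prod_j\big(t_i^{p^j}\big)^{B_j}$ is $L$-polynomial by (\ref{eq:power}) and (\ref{eq:t}).
\end{proof}

\section{Surgery cubes of homology cylinders}
\label{sec:cyl}

\subsection{Twists}

Let $E$ be a compact connected oriented surface with non-empty boundary. Let $\I(E)$ be the group of mapping classes $h$, fixing $\partial E$ pointwise, such that $h(c)-c$ is null-homologous in $E$ for every $1$-chain $c$ with boundary in $\partial E$. When $\partial E$ is connected, this is the usual Torelli group. If $E$ is a subsurface of $E'$, which may be closed, extension by the identity maps $\I(E)$ to $\I(E')$, as one sees by cutting chains along $\partial E$.

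A \emph{twist of degree $k$} in $M$ is a pair $(E,h)$, with $E$ embedded in the interior of $M$ and $h\in\gamma_k\I(E)$. To perform it, cut $M$ along $E$ and reglue by $h$. This is a Torelli surgery on the handlebody $E\times[-1,1]$, by an element of $\gamma_k$. Conversely, such a surgery on a handlebody $H$ is a twist of degree $k$ along $E=\partial H\setminus(\text{open disk})$, because $\I(E)\to\I(\partial H)$ is onto. So twists may replace Torelli surgeries in all the definitions. We use three elementary properties.
\begin{itemize}
\item[(T1)] Twists by $h_1,\dots,h_n$ on parallel copies of $E$, listed from top to bottom, amount to the twist $(E,h_1\cdots h_n)$. (This fixes the gluing convention.) Reversing the orientation of $E$ and inverting $h$ has no effect.
\item[(T2)] A twist is supported in a regular neighborhood of a graph. By general position, twists performed after it can be isotoped off that neighborhood, and so be viewed as twists in the original manifold, disjoint from the first.
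\item[(T3)] Two disjoint twists of degree $k$ merge into one when their surfaces are joined by a band.
\end{itemize}
In particular $\sim_k$ is an equivalence relation, compatible with stacking.

Let $J_n$ be the subgroup of the monoid ring $\Z[\C]$ spanned by the sums $\sum_{U\subset S}(-1)^{|U|}M_U$, where $S$ is a set of $n$ disjoint twists in some $M\in\C$. Then $J_0=\Z[\C]$, $J_{n+1}\subset J_n$ and $J_mJ_n\subset J_{m+n}$. The invariants of degree at most $d$ are the maps whose linear extension kills $J_{d+1}$.

\begin{lemma}
\label{lem:easy}
If $M\sim_kM'$, then $M'-M\in J_k$. Hence an invariant of degree at most $d$ is constant on $Y_{d+1}$-equivalence classes, and vanishes on $M(C-1)^n$ whenever $C\in\C_k$ and $kn>d$.
\end{lemma}

\begin{proof}
Let $M'$ be obtained by a twist $(E,h)$ of degree $k$. The identity
$$
[a,b]-1=a^{-1}b^{-1}\big((a-1)(b-1)-(b-1)(a-1)\big)
$$
shows inductively that $h-1$ lies in the $k$-th power of the augmentation ideal of $\Z[\I(E)]$. So $h-1$ is an integral combination of products $(h_1-1)\cdots(h_k-1)$ with $h_i\in\I(E)$. By (T1), twisting $M$ along $E$ turns each such product into an alternating sum over $k$ parallel twists, up to sign.
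\end{proof}

\subsection{Crossing changes}

Suppose that a ball $B$ meets each of two disjoint surfaces $E_1,E_2$ in one band, the first passing over the second as at a crossing of a link diagram. A \emph{crossing change} pushes the first band under the second.

\begin{lemma}
\label{lem:cross}
Let $(E_1,h_1)$ and $(E_2,h_2)$ be disjoint twists of degrees $k$ and $l$. After a crossing change, one can insert a third disjoint twist $(E,u)$, of degree $k+l$, with the following property. For all $a,b\in\{0,1\}$, twisting by $h_1^a,h_2^b$ before the change has the same effect as twisting by $h_1^a,h_2^b,u^{ab}$ after it. Everything takes place in a small neighborhood of $E_1\cup E_2\cup B$.
\end{lemma}

\begin{proof}
By (T1), we may assume that both bands face upwards. Bring them to the same height, so that they overlap in a square. Then $E:=E_1\cup E_2$ is an embedded oriented surface, and $h_1,h_2$ extend to elements of $\gamma_k\I(E)$ and $\gamma_l\I(E)$. Up to isotopy, $E_1$ and $E_2$ lie on two parallel copies of $E$, with $E_1$ on the upper copy before the change and on the lower copy after it. Put $u:=[h_1,h_2]\in\gamma_{k+l}\I(E)$ on a third copy, below both. The lemma now follows from (T1) and the identity
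$$
h_1^ah_2^b=h_2^bh_1^a\,[h_1,h_2]^{ab}\qquad(a,b\in\{0,1\}).\qedhere
$$
\end{proof}

A \emph{layer} of $\Sigma\times[-1,1]$ is a subset $\Sigma\times[s,s']$. Let $Z$ be a finite disjoint union of surfaces of twists in $\Sigma\times[-1,1]$, and let $E$ be another such surface, disjoint from $Z$.
\begin{itemize}
\item[(T4)] The surface $E$ can be moved into any layer missing $Z$ by isotopies in the complement of $Z$ and finitely many crossing changes with $Z$. If $Z$ is ignored, this motion is an isotopy.
\end{itemize}
Indeed, regard all surfaces as thin ribbons around graphs. Rescaling the vertical coordinate isotopes $E$ into the layer. After a generic perturbation, the graph of $E$ meets that of $Z$ only at finitely many instants, when one edge passes transversely through another.

From now on, $G$ is the monoid $\C/Y_{d+1}$, the class of $M$ in $G$ is $\{M\}$, and $N_k$ is the image of $\C_k$. Thus $N_{d+1}=1$. The next statement is due to Goussarov and Habiro.

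\begin{lemma}
\label{lem:group}
The monoid $G$ is a group and $N$ is an N-series. In particular, $G$ is nilpotent.
\end{lemma}

\begin{proof}
Consider two disjoint twists in $\Sigma\times[-1,1]$, of degrees $k$ and $l$, which separately produce $x\in\C_k$ and $y\in\C_l$. Move the first into a layer above the second. By (T4) and Lemma \ref{lem:cross}, the two twists together produce a cylinder that is $Y_{k+l}$-equivalent to $xy$, whatever their initial position.

Given $x\in\C_k$, produced by $(E,h)$, take the second twist to be $h^{-1}$ on a parallel copy of $E$. We obtain $y\in\C_k$ with $xy\in\C_{2k}$. Repeating this with $xy$, and so on, we find a right inverse of $\{x\}$ in $N_k$. Hence each $N_k$ is a group.

Given $x\in\C_k$ and $y\in\C_l$, start with the first twist in a layer below the second. We obtain $yx\sim_{k+l}xy$, so that $[N_k,N_l]\subset N_{k+l}$.
\end{proof}

\subsection{Sorting twists into layers}

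\begin{proposition}
\label{prop:layers}
For any $M\in\C$ and any finite set $S$ of disjoint twists in $M$, the cube $U\mapsto\{M_U\}$ is $N$-polynomial.
\end{proposition}

\begin{proof}
A \emph{system} is a finite family of disjoint twists in $\Sigma\times[-1,1]$, each with a specified degree $k\geq1$ and a \emph{label} $T\subset S$ such that $|T|\leq k$. It defines a cube in $G$, whose value at $U$ is obtained by performing the twists whose labels are contained in $U$. By (T2), our cube comes from a system: take a twist producing $M$, labelled $\varnothing$, and the twists $s\in S$, labelled $\{s\}$, all of degree $1$.

Besides ambient isotopy, two operations leave the cube of a system unchanged.
\begin{itemize}
\item[(i)] Delete a twist of degree greater than $d$.
\item[(ii)] Change a crossing between twists of degrees $k,l$ and labels $T,T'$, and insert the twist of Lemma \ref{lem:cross}, with degree $k+l$ and label $T\cup T'$.
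\end{itemize}
For (ii), apply that lemma with $a=\e_T(U)$ and $b=\e_{T'}(U)$.

We now \emph{place} the twists one at a time, so that the placed twists lie in pairwise disjoint layers. Initially none is placed, and we apply (i) whenever possible. Choose an unplaced twist of smallest degree $k$. Using (T4), with $Z$ the union of the placed surfaces, move it into a new layer above them, applying (ii) at each crossing change. The inserted twists are declared unplaced. Unplaced twists do not obstruct the motion: they are carried along by ambient isotopies fixing $Z$, and general position keeps them away from the small balls where crossings change.

This step places one twist of degree $k$ and creates only twists of degree greater than $k$. Since degrees greater than $d$ are deleted, all twists are placed after finitely many steps. The cube is then a product with one factor for each layer, and the factor of a twist of degree $k$ and label $T$ is $x^{\e_T}$ for some $x\in N_k\subset N_{|T|}$.
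\end{proof}

\section{Invariants with values in a field}
\label{sec:proofs}

\subsection{Proof of Theorems \ref{th:0} and \ref{th:p}}

Let $\F$ have characteristic $p\geq0$.

Suppose first that all $\F$-valued invariants of degree at most $d$ agree on $M$ and $M'$. Set $x:=\{M\}$ and $y:=\{M'\}$. By Proposition \ref{prop:layers}, every linear form on $\F[G]$ that kills $W$ defines such an invariant. Hence $y-x\in W$. Constant cubes being $N$-polynomial, $W$ is stable under left translation, so $x^{-1}y-1\in W$. Proposition \ref{prop:retract} gives
\begin{equation}
\label{eq:end}
x^{-1}y\in L_{d+1}.
\end{equation}
If $p>0$, this is the conclusion of Theorem \ref{th:p}, since the generating set of $L_{d+1}$ is closed under inversion. If $p=0$, it says that $x^{-1}y$ has finite order. By (N1), all the elements $x^{-n}y^n$ then lie in the finite torsion subgroup of $\langle x,y\rangle$. So $x^{-a}y^a=x^{-b}y^b$ for some $a<b$, whence $x^{b-a}=y^{b-a}$, as required in Theorem \ref{th:0}.

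For the converse, let $f$ be an $\F$-valued invariant of degree at most $d$, extended linearly to $\F[\C]$. We use Lemma \ref{lem:easy}. If $p>0$, then $C^{p^e}-1=(C-1)^{p^e}$ in $\F[\C]$, so the factors $C_i^{p^{e_i}}$ can be removed one by one, from the right, without changing $f$. If $p=0$, then
$$
f(M^m)=\sum_{i=0}^d\binom mi f\big((M-1)^i\big)
$$
is a polynomial in $m$, and so is $f({M'}^m)$. When $M^n\sim_{d+1}{M'}^n$, these two polynomials agree at all positive multiples of $n$. They are therefore equal, and $m=1$ gives $f(M)=f(M')$. \qed

\subsection{The weak form of the conjecture}

We end by recovering \cite[Corollary 1.3]{Massuyeau}. Here, and only here, we quote a result of calculus of claspers: the group $G=\C/Y_{d+1}$ is finitely generated (Goussarov and Habiro; see \cite[\S 3.2]{Massuyeau}). We also use Hirsch's theorem that finitely generated nilpotent groups are residually finite.

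\begin{corollary}[Massuyeau]
There is a $D\geq d$, depending only on $\Sigma$ and $d$, such that two homology cylinders on which all invariants of degree at most $D$ agree are $Y_{d+1}$-equivalent.
\end{corollary}

\begin{proof}
The torsion subgroup of $G$ is finite, and a finite nilpotent group is the product of its Sylow subgroups. So there are finitely many quotients $Q$ of $G$, of prime-power order, such that each non-trivial torsion element survives in one of them. Let $n\geq1$ bound their orders, and set $D:=dn$.

If all invariants of degree at most $D$ agree on $M$ and $M'$, then $g:=\{M\}^{-1}\{M'\}$ has finite order, by (\ref{eq:end}) with $\F=\Q$. Suppose that $Q$ is a $p$-group. By Theorem \ref{th:p} in degree $D$, the element $g$ is a product of elements $x^{p^e}$ with $x\in N_k$ and $kp^e>dn$. For each of them, either $k>d$ and $x=1$, or $p^e>n$ and $x^{p^e}$ is trivial in $Q$. Thus $g$ is trivial in every $Q$, and $g=1$.
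\end{proof}

\end{document}
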